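\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\title{Borel Sidon sets with $A+A=A-A=\mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transfinite induction gives a set of reals in which every positive
distance occurs exactly once. We show that such a set can be Borel,
and we find its least possible complexity. Every compact Sidon set
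extends to a $G_\delta$ Sidon set $A$ of the same Hausdorff
dimension with $A+A=A-A=\R$, whereas an $F_\sigma$ Sidon set
satisfies neither equation. We also show that, for $h\geq2$, every
Borel function $\R\to\{0,1,\ldots,\infty\}$ with meager zero set is
the $h$-fold representation function of a Borel set of dimension
zero. The proofs combine a cancellation argument of Yu with a
selection procedure of length $\omega$. As applications, we obtain
a one-dimensional $G_\delta$ set meeting each of its nontrivial
translates in exactly one point, a Borel projective plane on which
$\R$ acts regularly, and closed additive bases of $\R$ with at most
two representations of each number.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.}
Primary 03E15; Secondary 11B34, 28A78, 05B10.

\section{Introduction}

In 1914 Mazurkiewicz \cite{Maz} constructed a subset of the plane
that meets every line in exactly two points. His method is to
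well-order the requirements and meet them one at a time, and it
says nothing about the complexity of the resulting set. A two-point
set is never $F_\sigma$ \cite{Larman,BB}, and it can be coanalytic
if $V=L$ \cite{Miller}. Whether it can be Borel is a long-standing
problem; see \cite{Mauldin} and \cite[Problem~5.1]{Logic}. This
paper solves the corresponding problem for sums and differences of
real numbers.

A set $A\subseteq\R$ is a \emph{Sidon set} if
\[
 a+b=c+d\quad\Longrightarrow\quad\{a,b\}=\{c,d\}
 \qquad(a,b,c,d\in A).
\]
Equivalently, each nonzero real is a difference of two elements of
$A$ in at most one way. A Sidon set with $A-A=\R$ is a
\emph{perfect difference set}: it realizes each positive distance
exactly once. A Sidon set with $A+A=\R$ is a \emph{unique
representation basis}.

In the integers such sets are built by recursion. Hall \cite{Hall}
extended every finite Sidon set to a perfect difference set in
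$\Z$. Nathanson \cite{Nat} showed that every function
$\Z\to\{0,1,\ldots,\infty\}$ with finitely many zeros is the
representation function of a set of integers. In $\R$ the same
arguments become inductions of length $2^{\aleph_0}$. Konyagin and
Lev \cite{KL} treat unique representation bases in general infinite
abelian groups. As with two-point sets, these inductions leave open
whether there is a Borel example.

Each half of the definition is known to be compatible with
compactness. Keleti \cite{Keleti} constructed a compact Sidon set
of Hausdorff dimension one. Haight \cite{Haight} and Ruzsa
\cite{Ruzsa} constructed sets whose difference set is the whole
group although their iterated sumsets are small. Most recently, Yu
\cite{Yu} constructed a compact set of dimension zero that generates
a group $A$ with $A+\xi A=\R$ and $\dimH A=0$, for any given
irrational $\xi$. His paper also replaces a construction of Ye, Yu,
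and Zhao \cite{YYZ}, which used the continuum hypothesis, by a
Borel one. These results give existence of representations or
uniqueness of representations, but not both. We know of no earlier
Borel perfect difference set or unique representation basis in
$\R$. We have not seen the question listed in print separately from
the two-point problem.

We prove that one set can have both properties, and at the lowest
possible Borel level.

\begin{theorem}\label{thm:main}
For every $d\in[0,1]$ there is a $G_\delta$ Sidon set
$A\subseteq\R$ such that
\[
 \dimH A=d\qquad\text{and}\qquad A+A=A-A=\R.
\]
No $F_\sigma$ Sidon set satisfies $A+A=\R$ or $A-A=\R$.
\end{theorem}

The existence statement comes from an analogue of Hall's theorem,
Theorem~\ref{thm:extension}: \emph{every} compact Sidon set is
contained in such an $A$, with no increase in dimension. Here Sidon
sets behave better than partial two-point sets, since there are
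very small compact sets with no three collinear points that lie in
no two-point set at all \cite{DKvM}.

The second theorem is a Borel version of Nathanson's theorem. For
$h\geq2$, let $r_{A,h}(z)$ be the number of multisets of $h$
elements of $A$ with sum $z$. The value $\infty$ means countably
infinite.

\begin{theorem}\label{thm:rep}
Let $h\geq2$, and let $r\colon\R\to\{0,1,2,\ldots,\infty\}$ be a
Borel function such that $r^{-1}(0)$ is meager. There is a Borel
set $A\subseteq\R$ such that
\[
 \dimH A=0\qquad\text{and}\qquad r_{A,h}(z)=r(z)\quad(z\in\R).
\]
\end{theorem}

Thus, for each $h\geq2$, there is a Borel set of which every real
is a sum of exactly $h$ elements in exactly one way. By contrast,
no Hamel basis is Borel.

The starting point of both proofs is Yu's method. One attaches to
each real $z$ a tuple of candidates which represents $z$ by
definition. One then perturbs a free generator so that every other
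linear expression becomes locally constant and can be moved off any
given nowhere dense set. This alone cannot give uniqueness, because
the candidates form a $\sigma$-compact set and many reals acquire a
second, unintended representation.

The additional step is to make infinitely many independent copies
of the candidates, called \emph{levels}. Cancellation then shows
that all the unintended representations of a given real have the
same level. Once we have decided which candidates to keep up to
that level, we know whether the real is already represented. If it
is not, we supply its intended representation at a higher level.
An induction of length $2^{\aleph_0}$ is thereby replaced by one of
length $\omega$.

The two-point problem itself is not settled here;
Remark~\ref{rem:twopoint} explains where the method stops.
Section~\ref{sec:extension} contains the extension theorem and the
proof of Theorem~\ref{thm:main}. Section~\ref{sec:rep} proves
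Theorem~\ref{thm:rep}, and Section~\ref{sec:applications} contains
the applications.

\medskip
\noindent\textit{Notation.}
We put $\N=\{0,1,\ldots\}$ and $\dimH\varnothing=0$. For
$\beta\in2^\omega$ let $0.\beta=\sum_i\beta(i)2^{-i-1}$. Let
$C\subseteq2^\omega$ consist of the sequences that are not
eventually $1$, together with the constant sequence $1$. Then $C$
is co-countable, hence $G_\delta$, and $\beta\mapsto0.\beta$ maps
$C$ bijectively onto $[0,1]$. A \emph{parameter space} is a
topological disjoint union of countably many copies of $2^\omega$.

We use the Lusin--Souslin theorem \cite[15.2]{Kechris} in the
following form. An injective Borel map, defined on a Borel subset
of a Polish space and with values in a Polish space, has Borel
image and Borel inverse.

\section{Extending a compact Sidon set}
\label{sec:extension}

\begin{theorem}\label{thm:extension}
Let $B\subseteq\R$ be a compact Sidon set. There is a $G_\delta$
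Sidon set $A$ such that
\[
 B\subseteq A,\qquad \dimH\overline A=\dimH B,\qquad A+A=A-A=\R.
\]
\end{theorem}

\medskip
\noindent\textit{Idea of the proof.}
Each parameter $p$ has a target $x(p)$ and a sign $\eps=\pm1$. It
carries the two candidates
\[
 u(p)=g(p),\qquad v(p)=x(p)-\eps g(p),
\]
so that $v(p)+\eps u(p)=x(p)$ whatever $g$ is. Any combination of
$u(p)$ and $v(p)$ that is not a multiple of this one involves
$g(p)$, and so can be controlled by perturbing $g$. For a suitable
$g$, every failure of the Sidon property therefore involves the two
candidates of one parameter. It follows that a real has at most a
few unintended representations, all of one level and all determined
continuously by any one of them. The first of these facts makes the
selection well founded. The second keeps it within the class
$G_\delta$.

We need two lemmas. The first also gives the negative part of
Theorem~\ref{thm:main}.

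\begin{lemma}\label{lem:meager}
If $A$ is an $F_\sigma$ Sidon set, then $A$, $A+A$, and $A-A$ are
meager.
\end{lemma}

\begin{proof}
The set $A$ contains no three-term progression, hence no interval.
So it is meager and totally disconnected. The set
$\{(a,b)\in A^2:a\neq b\}$ is a countable union of products
$E\times F$ of disjoint compact subsets of $A$. By the Sidon
property, the maps $(a,b)\mapsto a\pm b$ are injective on
$E\times F$. Thus $E+F$ and $E-F$ are homeomorphic to $E\times F$.
They are compact and totally disconnected, hence nowhere dense. The
diagonal of $A^2$ contributes only the meager sets
$\{2a:a\in A\}$ and $\{0\}$.
\end{proof}

The second lemma is the cancellation argument of
\cite[Sections~2 and~3]{Yu}, put in Baire category form. Category
arguments of this kind for sumsets go back at least to K\"orner
\cite{Korner}. Pairs of the form $g(x),\,g(x)+x$ are the basis of
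the constructions in \cite{Haight,Ruzsa}.

\begin{lemma}\label{lem:cancel}
Let $P=\bigsqcup_nP_n$ be a parameter space, let $x\colon P\to\R$
be continuous, let $t_n\in\R$, and let $M\subseteq\R$ be meager.
There are a set $G\subseteq\R\setminus(M\cup\{0\})$ with
$\dimH G=0$ and a continuous $g\colon P\to\R$, with $|g-t_n|<1$ on
each $P_n$, such that
\begin{equation}\label{eq:generic}
 \sum_{i=1}^s\bigl(a_ig(p_i)+b_ix(p_i)\bigr)\in G
\end{equation}
whenever $s\geq1$, the points $p_1,\ldots,p_s\in P$ are distinct,
$a_i\in\Z\setminus\{0\}$, and $b_i\in\Z$.
\end{lemma}

\begin{proof}
The Liouville numbers form a dense $G_\delta$ set of Hausdorff
dimension zero. Let $G=\bigcap_jG_j$, with each $G_j$ open and
dense, be a set of Liouville numbers that avoids $M\cup\{0\}$. The
admissible functions $g$ form the Polish space
\[
 \mathcal F=\prod_n\{f\in C(P_n):\|f-t_n\|_\infty<1\}.
\]
Fix $j$, coefficients $a_i,b_i$ as in the statement, and pairwise
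disjoint nonempty compact open sets $U_1,\ldots,U_s\subseteq P$.
There are countably many such choices. Let $\mathcal O$ be the set
of $g\in\mathcal F$ for which
\[
 (a_1g+b_1x)(U_1)+\cdots+(a_sg+b_sx)(U_s)\subseteq G_j.
\]
The left side is compact, and each $U_i$ meets only finitely many
$P_n$. Hence $\mathcal O$ is open.

To see that it is dense, take $g\in\mathcal F$ and $\eta>0$. Choose
locally constant functions $\varphi_i\colon U_i\to\R$ with
$|\varphi_i-(a_ig+b_ix)|<\eta$. The set
$S=\varphi_1(U_1)+\cdots+\varphi_s(U_s)$ is finite, so there is
$\delta\in\bigcap_{y\in S}(G_j-y)$ with $|\delta|<\eta$. Replace
$\varphi_1$ by $\varphi_1+\delta$, and define
\[
 g'=\frac{\varphi_i-b_ix}{a_i}\quad\text{on }U_i,
 \qquad g'=g\quad\text{elsewhere}.
\]
Then $g'$ is continuous and $|g'-g|<2\eta$, so $g'\in\mathcal F$ if
$\eta$ is small. Its sumset is $S+\delta\subseteq G_j$, so
$g'\in\mathcal O$.

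By the Baire category theorem, some $g$ lies in all the sets
$\mathcal O$. Distinct points of $P$ have pairwise disjoint compact
open neighborhoods, so \eqref{eq:generic} holds for this $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
For $\eps=\pm1$ we must represent each element of $T_\eps$ in the
form $a+\eps b$, where
\[
 T_1=\R,\qquad T_{-1}=(0,\infty).
\]
For $m\geq2$ put $J_{1,m}=[-m,m]$ and $J_{-1,m}=[1/m,m]$.

\medskip
\noindent\textit{The candidates.}
Fix a sequence of triples $(k_n,\eps_n,m_n)$, $n\geq1$, with
$-1\leq k_n<n$, in which every triple
\[
 (k,\eps,m),\qquad k\geq-1,\quad\eps=\pm1,\quad m\geq2,
\]
occurs infinitely often. The numbers $k_n$ will be used only in
the selection step.

Put $I_n=J_{\eps_n,m_n}$. Let $P_n$ be a copy of $2^\omega$, and
let $C_n\subseteq P_n$ be the corresponding copy of $C$. On $P_n$,
let $x$ be the map $\beta\mapsto0.\beta$ followed by the increasing
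affine bijection from $[0,1]$ to $I_n$. Thus $x$ maps $C_n$
bijectively onto $I_n$. For $p\in P_n$ write $\eps(p)=\eps_n$.

Choose $R_0\geq1$ with $B\subseteq[-R_0,R_0]$, and put
\[
 t_n=3R_{n-1}+m_n+1,\qquad R_n=t_n+m_n+1\qquad(n\geq1).
\]
By Lemma~\ref{lem:meager}, the set
\[
 M=B\cup(-B)\cup(B+B)\cup(-B-B)\cup(B-B)
\]
is meager. Take $G$ and $g$ from Lemma~\ref{lem:cancel}, and define
\[
 u(p)=g(p),\qquad v(p)=x(p)-\eps(p)g(p).
\]
Both numbers lie in $G$, and
\begin{equation}\label{eq:size}
 3R_{n-1}<|u(p)|,\,|v(p)|<R_n\qquad(p\in P_n).
\end{equation}
For the moment regard the elements of $B$ and the symbols
$u(p),v(p)$ as distinct labels, each with a real value.

\begin{claim}\label{cl:relation}
Let $w_1,\ldots,w_4$ be labels whose values satisfy
$w_1+w_2=w_3+w_4$. Suppose that $\{w_1,w_2\}$ and $\{w_3,w_4\}$ are
different multisets of labels. Then there is a parameter $p$ for
which one of the following holds:
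\begin{enumerate}
\item[(i)] $\eps(p)=1$, and one side consists of $u(p)$ and $v(p)$;
\item[(ii)] $\eps(p)=-1$, and $u(p)$ and $v(p)$ occur on opposite
sides.
\end{enumerate}
\end{claim}

To prove this, collect equal labels in the formal expression
$w_1+w_2-w_3-w_4$. Let $\mu_p$ and $\nu_p$ be the resulting
coefficients of $u(p)$ and $v(p)$. The parameter $p$ contributes
\[
 \mu_pu(p)+\nu_pv(p)=\bigl(\mu_p-\eps(p)\nu_p\bigr)g(p)+\nu_px(p).
\]
If $\mu_p=\eps(p)\nu_p\neq0$ for some $p$, then (i) or (ii) holds.
Suppose that there is no such $p$.

If all the pairs $(\mu_p,\nu_p)$ vanish, what remains is a
nontrivial relation in $B$. This is impossible because $B$ is
Sidon. Otherwise the total contribution $y$ of the parameters lies
in $G$, by \eqref{eq:generic}. Since the whole expression has value
zero, $y$ is also a signed sum of $l\leq3$ elements of $B$, where
$l$ counts the uncancelled occurrences of labels from $B$. If
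$l\leq2$, then $y\in M\cup\{0\}$, which is disjoint from $G$. If
$l=3$, then $\pm y$ is a single candidate $u(p)$ or $v(p)$, and
$|y|\leq3R_0$ contradicts \eqref{eq:size}. The claim follows.

\medskip
Distinct labels have distinct values. Indeed, suppose that $w$ and
$w'$ have the same value, and apply Claim~\ref{cl:relation} to
$w+w=w'+w'$. Case (i) cannot occur, and in case (ii) we have
$w-w'=\pm x(p)\neq0$. We may therefore identify labels with reals.
Put
\[
 \Omega_0=B,\qquad \Omega_n=u(P_n)\cup v(P_n)\quad(n\geq1),
 \qquad \Omega=\bigcup_{n\geq0}\Omega_n.
\]
The points of $\Omega_n$ have \emph{level} $n$. By \eqref{eq:size},
the $\Omega_n$ are disjoint compact sets forming a locally finite
family. So $\Omega$ is closed, and $\dimH\Omega=\dimH B$ because
$\Omega\setminus B\subseteq G$.

Call $u(p)$ and $v(p)$ \emph{mates}, and write $w^*$ for the mate
of $w$. The maps $u$ and $v$ are homeomorphisms of $P_n$ onto
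disjoint compact sets. Hence $w\mapsto w^*$ is continuous on
$\Omega\setminus B$, which is a clopen subset of $\Omega$.

\medskip
\noindent\textit{Representations.}
An \emph{$\eps$-representation} of $z\in T_\eps$ is a pair
$(a,b)\in\Omega^2$ with $a+\eps b=z$. When $\eps=1$, the pairs
$(a,b)$ and $(b,a)$ count as the same representation. The
representations $(v(p),u(p))$ with $\eps(p)=\eps$ are
\emph{principal}, and all others are \emph{secondary}. The level of
a representation is the larger of the levels of its entries.

\begin{claim}\label{cl:rep}
\textup{(a)} If $A\subseteq\Omega$ is not Sidon, then for some
$\eps$ some $z\in T_\eps$ has two different $\eps$-representations
in $A$, at least one of them principal.

\textup{(b)} Let $\rho$ and $\rho'$ be different secondary
$\eps$-representations of the same number. Then $\rho'$ contains
the mate of an entry of $\rho$, and $\rho$ and $\rho'$ have the
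same level.
\end{claim}

For (a), apply Claim~\ref{cl:relation} to a nontrivial relation
$w_1+w_2=w_3+w_4$ in $A$. In case (i), the two sides are the
required representations. In case (ii), we may assume by symmetry
that $w_1=v(p)$ and $w_3=u(p)$. Then
\[
 x(p)=w_1-w_3=w_4-w_2,
\]
and $w_4\neq w_1$ because the relation is nontrivial.

For (b), write $\rho=(a,b)$ and $\rho'=(a',b')$. If $\eps=1$, apply
Claim~\ref{cl:relation} to $a+b=a'+b'$. Case (i) would make $\rho$
or $\rho'$ principal, and case (ii) gives mates as required. If
$\eps=-1$, apply it to $a+b'=a'+b$. This relation is nontrivial
because $a\neq a'$ and $a\neq b$. Case (i) gives mates as required.
So does case (ii), unless the mates are $a,b$ or $a',b'$. But then
$\rho$ or $\rho'$ would be principal, since $a>b$ and $a'>b'$.

We may thus write the entries of $\rho$ as $w,y$ and those of
$\rho'$ as $w^*,y'$. Suppose that the level $n$ of $\rho'$ exceeds
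the level of $\rho$. Then $w$, $w^*$, and $y$ have levels less than
$n$, and $y'$ has level $n$. As $y'$ is a signed sum of the other
three, $|y'|\leq3R_{n-1}$, contrary to \eqref{eq:size}. The
opposite inequality is excluded in the same way. This proves
Claim~\ref{cl:rep}.

\medskip
For $k\geq0$, let $N_{k,\eps}\subseteq\R^2$ be the set of ordered
pairs that are secondary $\eps$-representations of level $k$. It is
obtained from the compact set $(\Omega_0\cup\cdots\cup\Omega_k)^2$
by deleting the pairs of lower level, the principal pairs, and, if
$\eps=-1$, the pairs with $a\leq b$. Each deleted set is closed, so
$N_{k,\eps}$ is both $\sigma$-compact and $G_\delta$. Put
\[
 \Phi_\eps(a,b)=a+\eps b,\qquad W_{k,\eps}=\Phi_\eps(N_{k,\eps}).
\]
The sets $W_{k,\eps}$ are $\sigma$-compact subsets of $T_\eps$. By
Claim~\ref{cl:rep}(b),
\begin{equation}\label{eq:disjoint}
 W_{k,\eps}\cap W_{k',\eps}=\varnothing\qquad(k\neq k').
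\end{equation}

\begin{claim}\label{cl:sigma}
If $E\subseteq\Omega$ is $G_\delta$, then
$W_{k,\eps}\setminus\Phi_\eps(N_{k,\eps}\cap E^2)$ is
$\sigma$-compact.
\end{claim}

Write $N=N_{k,\eps}$ and $H=N\cap E^2$, so that $H$ is $G_\delta$
in $\R^2$. Let
\[
 N'=\{(a,b)\in N:a+\eps b\in\Phi_\eps(H)\}.
\]
Take $(a,b)\in N$ and put $z=a+\eps b$. By Claim~\ref{cl:rep}(b),
$(a,b)\in N'$ if and only if $H$ contains either $(a,b)$ or one of
the pairs
\[
 \bigl(c,\ \eps(z-c)\bigr),\qquad(z-\eps c,\ c),
 \qquad c\in\{a^*,b^*\},
\]
where undefined mates are omitted. Each of these four pairs is a
continuous function of $(a,b)$ on a clopen subset of $N$. Hence
$N'$ is a finite union of $G_\delta$ subsets of $N$, and
$N\setminus N'$ is $\sigma$-compact. The set in
Claim~\ref{cl:sigma} equals $\Phi_\eps(N\setminus N')$, so it is
$\sigma$-compact too.

\medskip
\noindent\textit{The selection.}
We shall choose a $G_\delta$ set $K_n\subseteq I_n$ for each
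$n\geq1$, and put
\[
 A_k=B\cup\bigcup_{1\leq n\leq k}
       \{u(p),v(p):p\in C_n,\ x(p)\in K_n\},
 \qquad A=\bigcup_{k\geq0}A_k.
\]
The set $C_n\cap x^{-1}(K_n)$ is then $G_\delta$ in $P_n$, so each
$A\cap\Omega_n$ is $G_\delta$. By local finiteness, $A_k$ and $A$
are $G_\delta$.

The choice is made in steps $k=-1,0,1,\ldots$, and step $k$ defines
$K_n$ for all $n$ with $k_n=k$. Since $k_n<n$, the set $A_k$ is
already known at the start of step $k\geq0$. For each $\eps$ put
\[
 Y_{-1,\eps}=T_\eps\setminus\bigcup_{k\geq0}W_{k,\eps},\qquad
 Y_{k,\eps}=W_{k,\eps}\setminus\Phi_\eps(N_{k,\eps}\cap A_k^2)
 \quad(k\geq0).
\]
Each $Y_{k,\eps}$ can be partitioned into countably many $G_\delta$
sets, each contained in some $J_{\eps,m}$. For $k=-1$, the set is
$G_\delta$, and we intersect it with $J_{\eps,2}$ and with the sets
$J_{\eps,m+1}\setminus J_{\eps,m}$. For $k\geq0$,
Claim~\ref{cl:sigma} writes it as a union of compact subsets
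$Z_1,Z_2,\ldots$ of $T_\eps$, and we use the sets
$Z_i\setminus\bigcup_{l<i}Z_l$.

At step $k$, assign the pieces of $Y_{k,\eps}$ to distinct indices
$n$ with $(k_n,\eps_n)=(k,\eps)$, in such a way that each piece is
contained in the corresponding $I_n$. This is possible because
every triple occurs infinitely often. Let $K_n$ be the piece
assigned to $n$, and let $K_n=\varnothing$ if $k_n=k$ and no piece
is assigned to $n$.

\medskip
\noindent\textit{Verification.}
Fix $\eps$. A representation of level $k$ lies in $A$ if and only
if it lies in $A_k$. By \eqref{eq:disjoint}, the sets $Y_{k,\eps}$,
$k\geq-1$, therefore partition the set
\[
 Y_\eps=\{z\in T_\eps:
   z\text{ has no secondary $\eps$-representation in }A\}.
\]
Hence the sets $K_n$ with $\eps_n=\eps$ also partition $Y_\eps$.
Since labels have distinct values and $x$ is injective on $C_n$,
the principal $\eps$-representations of $z$ in $A$ correspond
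bijectively to the indices $n$ with $\eps_n=\eps$ and $z\in K_n$.

So each $z\in Y_\eps$ has exactly one $\eps$-representation in $A$,
and it is principal. Each $z\in T_\eps\setminus Y_\eps$ has a
secondary representation in $A$ and no principal one. In
particular, $A+A=\R$ and $A-A\supseteq(0,\infty)$, whence
$A-A=\R$. Moreover, no principal representation in $A$ shares its
value with another representation of the same sign in $A$. By
Claim~\ref{cl:rep}(a), $A$ is Sidon. Finally,
$B\subseteq\overline A\subseteq\Omega$ gives
$\dimH\overline A=\dimH B$.
\end{proof}

To prescribe the dimension, we start from Keleti's set.

\begin{lemma}[Keleti \cite{Keleti}]\label{lem:keleti}
There is a compact Sidon set in $\R$ of Hausdorff dimension one.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d=0$ let $B=\{0\}$, and for $d=1$ let $B$ be the set in
Lemma~\ref{lem:keleti}. For $0<d<1$, that set has infinite
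$d$-dimensional Hausdorff measure. By Besicovitch's theorem
\cite[Chapter~8]{Mattila}, it has a compact subset $B$ whose
$d$-dimensional measure is positive and finite. In every case $B$
is a compact Sidon set of dimension $d$, and
Theorem~\ref{thm:extension} gives $A$. The last assertion is
Lemma~\ref{lem:meager}.
\end{proof}

\section{Prescribed representation functions}
\label{sec:rep}

We now attach $h$ candidates to each parameter. One generator is
still enough, provided that its multiples are chosen far apart. Fix
$h\geq2$ and put
\[
 \lambda_i=(2h+1)^i\quad(1\leq i<h),\qquad
 \lambda_h=-\sum_{i<h}\lambda_i.
\]
Given $P$, $x$, $G$, and $g$ as in Lemma~\ref{lem:cancel}, define
\begin{equation}\label{eq:tuple}
 u_i(p)=\lambda_ig(p)\quad(i<h),\qquad u_h(p)=\lambda_hg(p)+x(p),
\end{equation}
and let $\Omega=\bigcup_{i\leq h}u_i(P)$. The multiset
$\{u_1(p),\ldots,u_h(p)\}$ has sum $x(p)$. We call these multisets
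\emph{principal}, and all other multisets of $h$ elements of
$\Omega$ \emph{secondary}.

\begin{lemma}\label{lem:hfold}
The numbers $u_i(p)$ are distinct for distinct pairs $(i,p)$, and
they lie in $G$. Every secondary multiset has its sum in $G$, and
different secondary multisets have different sums.
\end{lemma}

\begin{proof}
Consider a nonzero formal integer combination of the labels
$u_i(p)$, with all coefficients of absolute value at most $h$. If
the labels of $p$ have coefficients $c_1,\ldots,c_h$, then $g(p)$
has coefficient
\[
 \sum_{i\leq h}c_i\lambda_i=\sum_{i<h}(c_i-c_h)(2h+1)^i.
\]
As $|c_i-c_h|\leq2h$, this vanishes only if $c_1=\cdots=c_h$. By
\eqref{eq:generic}, the value of the combination therefore lies in
$G$, and in particular is nonzero, unless some parameter has a
constant nonzero coefficient vector.

The exception does not arise for a single label or for a difference
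of two distinct labels, since $h\geq2$. This proves the first
assertion. It does not arise for a secondary multiset or for a
difference of two distinct secondary multisets either. Otherwise
one of the multisets would contain all $h$ labels of some
parameter, and so would be principal.
\end{proof}

\medskip
\noindent\textit{Idea of the proof and comparison with
Theorem~\ref{thm:main}.}
Each real now has at most one secondary representation, so the
analogue of Claim~\ref{cl:rep}(b) is immediate and the levels need
not be far apart. On the other hand, $r$ is an arbitrary Borel
function, so we do not control the Borel class and use the
Lusin--Souslin theorem in place of Claim~\ref{cl:sigma}. A real $z$
waits until its secondary representation has been kept or
discarded. It then receives one principal representation at each
of the next $r(z)-1$ or $r(z)$ levels.

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
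Let $P=\N\times\Z\times2^\omega$ and $x(n,m,\beta)=m+0.\beta$.
Apply Lemma~\ref{lem:cancel} with $M=r^{-1}(0)$ and all the
constants $t$ equal to zero, and define the candidates by
\eqref{eq:tuple}. The point $u_i(n,m,\beta)$ has \emph{level} $n$.
This is well defined by Lemma~\ref{lem:hfold}, and the points of
each level form a $\sigma$-compact set. For $z\in\R$ let
\[
 \sigma_n(z)=(n,\lfloor z\rfloor,\beta),\qquad
 \text{where }\beta\in C\text{ and }0.\beta=z-\lfloor z\rfloor.
\]
Then $\sigma_n$ is a Borel injection and $x(\sigma_n(z))=z$.

\medskip
\noindent\textit{The rank of a real.}
Identify multisets with nondecreasing tuples. The set $\Omega$ and
the set of principal tuples are $\sigma$-compact, so the secondary
tuples form a Borel subset of $\R^h$. The sum map is injective on
this set by Lemma~\ref{lem:hfold}. Hence its image $W$ is Borel,
and the secondary representation $s(z)$ of $z\in W$ is a Borel
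function of $z$. Since $W\subseteq G$, we have $r(z)\geq1$ on $W$.
Define a Borel function $\rk\colon\R\to\N$ by
\[
 \rk(z)=
 \begin{cases}
  1+\text{the largest level of an entry of }s(z),&z\in W,\\
  0,&z\notin W.
 \end{cases}
\]

\medskip
\noindent\textit{The selection.}
Start with $A_{-1}=\varnothing$, and suppose that the Borel set
$A_{n-1}$ has been defined. Let $e_n(z)=1$ if $z\in W$ and all
entries of $s(z)$ lie in $A_{n-1}$, and let $e_n(z)=0$ otherwise.
Put
\[
 K_n=\{z:\rk(z)\leq n<\rk(z)+r(z)-e_n(z)\},
\]
with the convention $\infty-1=\infty$, and
\[
 A_n=A_{n-1}\cup\bigcup_{i=1}^hu_i\bigl(\sigma_n(K_n)\bigr).
\]
The set $K_n$ is Borel, and each $u_i\circ\sigma_n$ is a Borel
injection. So $A_n$ is Borel, and so is $A=\bigcup_nA_n$. Since
$A\subseteq G$, we have $\dimH A=0$.

\medskip
\noindent\textit{Counting representations.}
Fix $z$, and let $e(z)\in\{0,1\}$ be the number of its secondary
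representations in $A$. Step $n$ adds only points of level $n$, and
when $z\in W$ the entries of $s(z)$ have levels less than $\rk(z)$.
Hence $e_n(z)=e(z)$ for all $n\geq\rk(z)$. Also $e(z)\leq r(z)$.
It follows that $z\in K_n$ for exactly $r(z)-e(z)$ values of $n$.

The candidates are distinct, so the principal multiset of $p$ lies
in $A$ if and only if $p\in\sigma_n(K_n)$ for some $n$. Thus $z$
has exactly $r(z)-e(z)$ principal representations in $A$. Adding
the secondary one, if there is one, gives $r_{A,h}(z)=r(z)$.
\end{proof}

\begin{remark}\label{rem:twopoint}
Lemma~\ref{lem:cancel} works because each expression to be
controlled is a sum of terms depending on one parameter each. Those
terms can all be made locally constant at once. The determinant
that tests whether three points of the plane are collinear does not
have this form, and we have no substitute for
Lemma~\ref{lem:cancel} in that case. This is why the argument does
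not produce a Borel two-point set.
\end{remark}

\section{Applications: translates, planes, and closed bases}
\label{sec:applications}

Keleti's set meets each of its nontrivial translates in at most one
point. Theorem~\ref{thm:main} replaces ``at most'' by ``exactly''.

\begin{corollary}\label{cor:translates}
For every $d\in[0,1]$ there is a $G_\delta$ set $A\subseteq\R$ of
Hausdorff dimension $d$ such that
\[
 |A\cap(A+t)|=1\qquad(t\neq0).
\]
Equivalently, every positive real is the distance between exactly
one pair of points of $A$. No $F_\sigma$ set has this property.
\end{corollary}

\begin{proof}
The points of $A\cap(A+t)$ correspond to the representations
$t=a-b$ with $a,b\in A$. So the displayed property says precisely
that $A$ is Sidon and $A-A=\R$. Apply Theorem~\ref{thm:main}.
\end{proof}

Perfect difference sets are the classical source of projective
planes with a regular group of collineations \cite{Hall}. For the
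group $\R$ the plane can now be taken Borel.

\begin{corollary}\label{cor:plane}
There is a projective plane with point set $\R$ whose lines are
$G_\delta$ sets of Hausdorff dimension zero, and on which the
translations act as collineations, regularly on points and on
lines. Its join and meet operations are Borel.
\end{corollary}

\begin{proof}
Take $A$ from Corollary~\ref{cor:translates} with $d=0$, and let
the lines be the sets $A+t$, indexed by $t\in\R$. For $z\neq0$, let
$a(z)$ be the unique element of $A$ with $a(z)-z\in A$. The map
$(a,b)\mapsto a-b$ is a continuous bijection from
$\{(a,b)\in A^2:a\neq b\}$ onto $\R\setminus\{0\}$, so
$z\mapsto a(z)$ is Borel by the Lusin--Souslin theorem.

Distinct points $y,y'$ both lie on $A+t$ exactly when
$t=y-a(y-y')$. Distinct lines $A+t$ and $A+t'$ meet exactly in the
point $t+a(t'-t)$. Every line is infinite and every point lies on
infinitely many lines, so the plane is nondegenerate.
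\end{proof}

Finally, Lemma~\ref{lem:meager} forbids closed unique
representation bases. Allowing a second representation removes the
obstruction.

\begin{corollary}\label{cor:closed}
For every $h\geq2$ there is a closed set $A\subseteq\R$ such that
\[
 \dimH A=0\qquad\text{and}\qquad
 1\leq r_{A,h}(z)\leq2\quad(z\in\R).
\]
For $h=2$, the upper bound cannot be lowered to $1$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:cancel} with $P=\Z\times2^\omega$,
$x(m,\beta)=m+0.\beta$, $t_m=2|m|+3$, and $M$ the set of dyadic
rationals. Let $A$ be the set $\Omega$ of all the candidates in
\eqref{eq:tuple}. The candidates with index $m$ form a compact set
and have absolute value greater than $|m|$, so $A$ is closed. Since
$A\subseteq G$, it has dimension zero.

A dyadic rational has two principal representations and, by
Lemma~\ref{lem:hfold}, no secondary one. Every other real has one
principal representation and at most one secondary one. For $h=2$,
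a set with $r_{A,2}\equiv1$ is a Sidon set with $A+A=\R$, and
Lemma~\ref{lem:meager} shows that it is not closed.
\end{proof}

\end{document}
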